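# Exact Rates for Lossy Compression of Permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minimum size $A(n,D)$ of a code that represents permutations of $n$ items with distortion $D$. Wang, Mazumdar and Wornell found the term of order $n\log n$ in $\log A(n,D)$ for the Kendall tau distance, Spearman's footrule, the Chebyshev distance and the inversion-$\ell_1$ distance. We determine $\log A(n,D)$ up to $o(n)$ for all four measures and all distortion levels, in both the worst case and the average case. When the distortion is a fixed fraction of the diameter and the rate is positive, the remainder is $O(\log n)$. In particular, we find the exact exponent of Chebyshev balls of linear radius, which closes the gap left by Schwartz and Vontobel. The main step is to solve a matrix scaling problem by means of the Volterra lattice.

## I. Introduction

A ranking of $n$ items is a permutation, and often only an approximation of it is needed. The size of the smallest set of approximating permutations matters in at least two settings.

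**Storage and approximate sorting:** The logarithm of this size is the number of bits needed to store a ranking to a given accuracy. It is also a lower bound on the number of comparisons needed to sort to that accuracy.

**Codes for rank modulation:** For invariant metrics, this size is governed by the volume of a ball. The same volume enters the sphere-packing and Gilbert–Varshamov bounds.

The main theorem of Wang, Mazumdar and Wornell [1] states that, for $0<\delta\le1$,
$$\log A(n,D)=(1-\delta+o(1))\,n\log n. \tag{1}$$
Here $D=\Theta(n^{\delta})$ for the Chebyshev distance, and $D=\Theta(n^{1+\delta})$ for the other three measures. Equation (1) does not distinguish $D$ from $2D$, and at $\delta=1$ it gives no leading term. Both questions depend on the term of order $n$, which [1] bounds for two of the measures.

In one line of work, Farnoud, Schwartz and Bruck [2] determined that term for the Kendall tau distance with $D=O(n)$. They also gave bounds for larger $D$ and for the Chebyshev distance. For Chebyshev balls of radius $\rho n$, Schwartz and Vontobel [3] reduced the gap between the upper and lower bounds to at most $0.029$ bits per item. They found the optimal matrix scaling for $\rho\ge1/2$, and noted that their matrix for smaller $\rho$ is not optimal in general. To our knowledge, these are the best earlier bounds.

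Another line of work computes partition functions of random permutations. Starr [4] treated the Kendall tau distance. Mukherjee [5] gave a variational formula for continuous additive costs, recently refined by Duan, Lyu and Powell [6]. Fyodorov and Muirhead [7] expressed the footrule partition function through a boundary value problem.

Our main result is the exact Chebyshev rate for every $\rho$ (Theorems 1 and 2). We also find the exact rates for the inversion-$\ell_1$ distance, where the worst case and the average case turn out to differ, and we treat the remaining two measures in all regimes (Theorems 3–5).

*Remark 1.* For the Kendall tau distance and the footrule, the large distortion rates with remainder $o(n)$ can be deduced from [2] together with [4], [5], [7]. So can the footrule constant at moderate distortion. At large distortion, our contribution for these two measures is the logarithmic remainder and an explicit quadrature for the footrule.

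Section II sets up the problem, Section III states the results, and Section IV concludes. Appendix A computes sizes of balls and partition functions, and Appendix B contains the remaining proofs.

## II. Problem formulation

### A. Notation and facts

Logarithms are natural, $\mathcal S_n$ is the symmetric group, $[a:b]=\{a,\dots,b\}$, and $\operatorname{per}$ is the permanent. We use four classical facts.

* **(F1)** An $n\times n$ doubly stochastic matrix has permanent at least $n!/n^n$ (Egorychev, Falikman; see [8]).
* **(F2)** An $n\times n$ zero-one matrix with $k$ ones in each row has permanent at most $(k!)^{n/k}$ (Brégman; see [8]).
* **(F3)** Let a sum of independent variables $Y_i$ have variance $\varsigma^2$. Its distribution function is within $\varsigma^{-3}\sum_i\mathbb E|Y_i-\mathbb EY_i|^3$ of the normal one with the same mean and variance (Berry–Esseen).
* **(F4)** Let $v$ be a weight on $[-c,c]$ for which $\Gamma=\frac1\pi\int_0^\pi\log v(c\cos\phi)\,d\phi$ is finite. The squared norms $\mathcal N_k$ of its monic orthogonal polynomials satisfy $(2/c)^{2k}\mathcal N_k\to\pi c\,e^{\Gamma}$ (Szegő [9, Theorem 12.7.1]).

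### B. Distortion measures

Spearman's footrule and the Chebyshev distance are
$$d_1(\sigma,\pi)=\sum_i|\sigma(i)-\pi(i)|,\qquad d_\infty(\sigma,\pi)=\max_i|\sigma(i)-\pi(i)|.$$
The Kendall tau distance $d_\tau(\sigma,\pi)$ is the least number of swaps of adjacent entries that turn $\sigma$ into $\pi$.

The $k$-th coordinate of the *inversion vector* of $\sigma$ counts the entries smaller than $k$ that follow $k$. This defines a bijection from $\mathcal S_n$ to $\prod_{k=1}^n[0:k-1]$, and the coordinates sum to $d_\tau(\mathrm{Id},\sigma)$. The inversion-$\ell_1$ distance $d_{\mathbf x}$ is the $\ell_1$ distance between inversion vectors.

### C. Rate-distortion problems

Let $D\ge0$ be an integer not exceeding the diameter. Let $\hat A(n,D)$ be the least size of a set $\mathcal C\subseteq\mathcal S_n$ with $\max_\sigma d(\sigma,\mathcal C)\le D$. Let $\bar A(n,D)$ be the least size with $\mathbb E\,d(\sigma,\mathcal C)\le D$ for uniform $\sigma$. A statement about $A(n,D)$ applies to both.

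Let $N(D)$ be the largest size of a ball of radius $D$. Markov's inequality gives
$$\frac{n!}{(D+1)N(D)}\le\bar A(n,D)\le\hat A(n,D). \tag{2}$$
For the invariant metrics $d_\tau,d_1,d_\infty$, Stein's covering theorem gives $\hat A\le n!(1+\log N(D))/N(D)$; see [2]. Hence, for these three metrics,
$$\log A(n,D)=\log n!-\log N(D)+O(\log n). \tag{3}$$

## III. Trade-offs between rate and distortion

### A. The Chebyshev distance

**Definition 1.** An *interlacing pair of degree $N$* is a pair $(P,Q)$ of real polynomials of degrees $N$ and $N-1$ such that:

* one is even and the other is odd;
* both have positive leading coefficients;
* their zeros are real, simple and strictly interlacing;
* $P(0)^2+Q(0)^2=1$.

**Theorem 1 (Chebyshev rate).** *For $0<\rho<1$, write $1/\rho=m+\theta$ with $m$ an integer and $0<\theta\le1$. There is exactly one interlacing pair $(P,Q)$ of degree $m+1$ for which*
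$$G(\lambda)=e^{(1-\theta)\lambda^2}P(\lambda)^2+e^{-\theta\lambda^2}Q(\lambda)^2-1$$
*satisfies*
$$G=0\ \text{ at every zero of }PQ,\qquad G''(0)=0. \tag{4}$$
*Let $p,q$ be the leading coefficients of $P,Q$, and put*
$$R_\infty(\rho)=\log\frac1\rho-2\rho\,\big(\theta\log p+(1-\theta)\log q\big).$$
*Then, for $d_\infty$ and uniformly in $1\le D\le n-1$,*
$$\log A(n,D)=nR_\infty(D/n)+O\Big(\frac nD\log 2D\Big).$$
*The same estimate holds for $\log(n!/N(D))$.*

Condition (4) is a system of $m+1$ equations in $m+1$ unknowns, and it does not involve $n$. The remainder is $o(n)$ whenever $D\to\infty$, and it is $O(\log n)$ when $D=\Theta(n)$. For fixed $D$, it is known that $N(D)$ satisfies a linear recurrence in $n$, which gives its growth rate [10]. By (3), this covers the remaining case.

*Proof sketch.* The size of a ball is a permanent, whose exponent is determined by a scaling function on $[0,1/\rho]$. Sampled at unit spacing, this function evolves by an integrable flow, and $P,Q$ are conserved quantities of the flow. The full proof is in Appendices A-A to A-C.

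**Example 1.** For $\rho\ge1/2$ we have $P=\lambda^2/z-1$ and $Q=q\lambda$. Then (4) gives
$$e^{\theta z}+(1-\theta)z=2,\qquad R_\infty(\rho)=\log(z/\rho)-\rho\,\theta(1-\theta)z.$$
So the lower bound of [3] on ball sizes is tight in this range.

For $\rho=1/3$ we have $P=p\lambda(\lambda^2-y)$ and $Q=\lambda^2/z-1$, where
$$y/z=1+e^{y/2},\qquad p^2z(y-z)^2=1,\qquad p^2y^2=1+2/z.$$
Numerically, $y\approx1.1755$, $z\approx0.4198$ and $R_\infty(1/3)\approx0.6225$. The bounds in [3] are $0.6100$ and $0.6298$.

For small $\rho$, the bounds in [3] place $R_\infty(\rho)-\log\frac1{2\rho}$ between $(2-2\log2)\rho\approx0.6137\rho$ and $\rho\log2\approx0.6931\rho$. Neither constant is the true one.

**Theorem 2 (Small radius).** *As $\rho\to0$, we have $R_\infty(\rho)=\log\frac1{2\rho}+c_*\rho+o(\rho)$, where*
$$c_*=\frac2\pi\int_0^\pi\log\big(2\sin(\phi+\sin\phi\cos\phi)\big)\,d\phi\approx0.6518.$$

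The proof is in Appendix A-D.

### B. The other measures at large distortion

For $0<\alpha<1$, put
$$\omega(v)=\Big(1-\frac v\alpha e^{\alpha-v}\Big)^{-1/2},\qquad \beta=\int_0^\alpha\omega(v)\,dv,\qquad \xi=\int_0^\alpha v\,\omega(v)\,dv. \tag{5}$$
The map $\alpha\mapsto\beta$ is a bijection onto $(0,\infty)$ (Lemma 7), so $\alpha$ and $\xi$ are functions of $\beta$. Also let $\varphi(\ell)=\ell/4$ for $\ell\le2$, and $\varphi(\ell)=\log(\ell/2)+1/\ell$ for $\ell\ge2$.

**Theorem 3 (Large distortion).** *Let $\Phi$ and $b_0$ be as in the table below. If $0<b<b_0$ and $D=bn^2+O(n)$, then*
$$\log A(n,D)=nR(b)+O(\log n),\qquad R(b)=\sup_{\beta>0}\,[\Phi(\beta)-\beta b].$$

| Measure | Criterion | $\Phi(\beta)$ | $b_0$ |
|---|---|---|---|
| $d_\tau$ | both | $\int_0^1\log\frac{\beta x}{1-e^{-\beta x}}\,dx$ | $1/4$ |
| $d_1$ | both | $\log\frac{\beta}{2\alpha}+\alpha-\frac\xi\beta$ | $1/3$ |
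| $d_{\mathbf x}$ | worst case | $\int_0^1\log(1+\beta x/2)\,dx$ | $1/4$ |
| $d_{\mathbf x}$ | average case | $\int_0^1\varphi(\beta x)\,dx$ | $1/8$ |

Each $R$ is continuous on $(0,\infty)$ and vanishes exactly for $b\ge b_0$. Since $A$ is monotone in $D$, it follows that $\log A=nR(b)+o(n)$ whenever $D/n^2\to b>0$.

*Remark 2.* We have $\log(1+\ell/2)>\varphi(\ell)$ for all $\ell>0$. So for $d_{\mathbf x}$ and $0<b<1/4$, optimal worst-case codes are exponentially larger than optimal average-case codes, although (1) is the same for both.

### C. Higher order terms at small and moderate distortion

For $s>0$, let $\Lambda(s)$ be the largest eigenvalue of the symmetric tridiagonal operator $J$ on $\ell^2(\{0,1,\dots\})$ with
$$J_{kk}=(2k+1)e^{-2ks},\qquad J_{k-1,k}=ke^{-(2k-1)s}.$$

**Theorem 4 (Small and moderate distortion).** *Let $g$ and $\gamma$ be as in the table below, with $g(0)=0$.*

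1. *If $D/n\to a\in[0,\infty)$, then $\log A(n,D)=\log n!-ng(a)+o(n)$.*
2. *If $D/n\to\infty$ and $D=o(n^2)$, then $\log A(n,D)=n\log(n^2/D)-\gamma n+o(n)$.*

| Measure | $g(a)$ | $\gamma$ |
|---|---|---|
| $d_\tau$ | $(1+a)\log(1+a)-a\log a$ | $2$ |
| $d_1$ | $\inf_{s>0}[\log\Lambda(s)+sa]$ | $1+\log2$ |
| $d_{\mathbf x}$ | $\operatorname{arsinh}a+a\operatorname{arsinh}(1/a)$ | $2+\log2$ |

Part 1 for $d_\tau$ is due to [2]. For worst-case $d_{\mathbf x}$, one formula covers every regime.

**Theorem 5.** *For $d_{\mathbf x}$ and uniformly in $D\ge1$, we have $\log\hat A(n,D)=\Psi+O(\log n)$, where*
$$\Psi=\sup_{s>0}\Big[\sum_{k=0}^{n-1}\log\Big(1+k\tanh\frac s2\Big)-sD\Big].$$

Theorems 3–5 are proved in Appendix B.

## IV. Concluding remarks

Every sequence of distortion levels has a subsequence in one of the regimes above, so the term of order $n$ is determined throughout. This also measures the loss of the block-sorting codes of [1]. At moderate worst-case distortion, they exceed the optimum by $\log2$, $1$ and $2-\log2$ nats per item for $d_\infty$, $d_1$ and $d_\tau$, respectively.

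Our optimal codes come from covering and random selection arguments, and we do not give efficient encoders. We also do not determine the coefficient of $\log n$ in the remainders.

## Appendix A. Geometry of permutation spaces

### A. Permanents and scaling

Estimating a permanent by scaling and then applying (F1) and (F2) is a known method; see [11], [12]. We need a version with a uniform remainder.

**Lemma 1.** *Let $k\in[1:n]$. If a nonnegative $n\times n$ matrix $M$ has row sums at most $1$ and entries at most $1/k$, then $\log\operatorname{per}M\le-n+O(\frac nk\log2k)$.*

*Proof.* Increase entries, keeping them at most $1/k$, until each row sums to $1$. Each row is then a convex combination of vectors with exactly $k$ nonzero entries, all equal to $1/k$. Multilinearity and (F2) give $\operatorname{per}M\le(k!)^{n/k}k^{-n}$. Now apply Stirling's formula. ∎

Let $\kappa$ be either $\mathbf 1_{[-1,1]}$ or $e^{-|x|}$. A *scaling function* on $[0,L]$ is a positive continuous $f$ such that
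$$f(x)\int_0^L\kappa(x-y)f(y)\,dy=1\qquad(0\le x\le L). \tag{6}$$
For a continuous $u$ and $g=fe^u$, the inequality $e^{u(x)+u(y)}\ge1+u(x)+u(y)$ gives
$$\iint\kappa(x-y)g(x)g(y)\,dx\,dy\ \ge\ L+2\int u, \tag{7}$$
with equality only if $u=0$. Applying (7) in both directions shows that a scaling function is unique.

Define $I(L)=\log L+\frac2L\int_0^L\log f$. After rescaling to $[0,1]$, (7) reads
$$I(L)=\max_{g>0}\Big\{1+2\int_0^1\log g-\int_0^1\!\!\int_0^1\kappa(L(x-y))g(x)g(y)\,dx\,dy\Big\}, \tag{8}$$
and the maximum is attained at $g(x)=\sqrt L\,f(Lx)$.

**Lemma 2.** *Let $f\le C$ be a scaling function on $[0,L]$, where $L\le n$, and let $\log f$ be $C$-Lipschitz. Divide $[0,L]$ into $n$ equal cells $E_i$, and let $\bar\kappa_{ij}$ be the mean of $\kappa(x-y)$ on $E_i\times E_j$. Then*
$$\log\operatorname{per}\bar\kappa=\log n!-nI(L)+O_C\big(L\log(2n/L)\big).$$

*Proof.* By (6), the matrix $M_{ij}=\frac nL\iint_{E_i\times E_j}\kappa(x-y)f(x)f(y)$ is doubly stochastic. Its entries are at most $C^2L/n$, and in particular $L\ge C^{-2}$. By (F1) and Lemma 1 with $k=\max\{1,\lfloor n/(C^2L)\rfloor\}$,
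$$\log\operatorname{per}M=-n+O(L\log(2n/L)).$$
Let $\log f_i$ be the mean of $\log f$ on $E_i$. Then $M_{ij}=\frac Lnf_if_j\bar\kappa_{ij}e^{O(L/n)}$. Hence
$$\log\operatorname{per}M=\log\operatorname{per}\bar\kappa+nI(L)-n\log n+O(L),$$
and Stirling's formula finishes the proof. ∎

**Lemma 3.** *For $\kappa=\mathbf 1_{[-1,1]}$ and $L\ge1$, a scaling function exists. It satisfies $1/2\le f\le2$, and $\log f$ is $4$-Lipschitz.*

*Proof.* Write $Tf$ for the integral in (6). If $f$ is continuous with values in $[1/2,2]$, then $Tf\ge1/2$ and $Tf$ is $2$-Lipschitz. By Schauder's theorem, the map $f\mapsto\max\{1/2,1/Tf\}$ has a fixed point $f$ in this class.

Let $\mu$ be the integral of $f$ over a unit interval in $[0,L]$. On that interval $Tf\ge\mu$. Thus $\mu\le\max\{1/2,1/\mu\}$, and so $\mu\le1$. It follows that $Tf\le2$ everywhere, and therefore $f=1/Tf$. ∎

### B. Solving the scaling equation for Chebyshev balls

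For positive numbers $h_1,\dots,h_N$, let $K_{i,j}=\langle h_i,\dots,h_j\rangle$ be the determinant of the tridiagonal matrix with diagonal $\lambda h_i,\dots,\lambda h_j$ and ones next to the diagonal. Set $K_{i,i-1}=1$ and $K_{i,i-2}=0$. These polynomials in $\lambda$ satisfy the continuant identities
$$K_{1,N}=\lambda h_NK_{1,N-1}-K_{1,N-2}=\lambda h_1K_{2,N}-K_{3,N}, \tag{9}$$
$$K_{1,N-1}K_{2,N}-K_{1,N}K_{2,N-1}=1. \tag{10}$$
The next lemma is the classical Stieltjes correspondence.

**Lemma 4.** *The map $(h_1,\dots,h_N)\mapsto(K_{1,N},K_{2,N})$ is a bijection from $(0,\infty)^N$ to the interlacing pairs of degree $N$.*

*Proof.* The pairs of degree $1$ are $(\lambda h_1,1)$. Let $(P,Q)$ be a pair of degree $N\ge2$. By parity, there is a unique way to write $P=\lambda h_1Q-\tilde Q$ with $\deg\tilde Q\le N-2$, and $h_1>0$. At the zeros of $Q$, the values $\tilde Q=-P$ alternate in sign, and the value at the largest zero is positive. Also $\tilde Q(0)=-P(0)$. So $(Q,\tilde Q)$ is a pair of degree $N-1$.

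Conversely, the same sign count shows that any pair $(Q,\tilde Q)$ of degree $N-1$ and any $h_1>0$ give a pair of degree $N$. Induction and (9) complete the proof. ∎

Now put $f_k=1/h_k$ and consider the *$N$-site flow*
$$\dot h_k=f_{k+1}-f_{k-1}\quad(1\le k\le N),\qquad f_0=f_{N+1}=0. \tag{11}$$
In the variables $f_kf_{k+1}$ this is the Volterra lattice, which was integrated by Kac and van Moerbeke [13] and by Moser [14]. We prove the part of their theory that we need.

**Lemma 5.** *Solutions of (11) with positive initial values exist and stay positive for all time. The polynomial $K_{1,N}$ is conserved, and*
$$\dot K_{1,N-1}=\lambda^2K_{1,N-1}-\lambda f_NK_{1,N}. \tag{12}$$

*Proof.* Write $K_j=K_{1,j}$. We claim that $\dot K_j=\lambda f_{j+1}K_{j-1}$. This is immediate for $j=0,1$. For $j\ge2$, induction and (9) give
$$\dot K_j=\lambda(f_{j+1}-f_{j-1})K_{j-1}+\lambda^2K_{j-2}-\lambda f_{j-1}K_{j-3}.$$
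Since $K_{j-1}+K_{j-3}=\lambda h_{j-1}K_{j-2}$, the claim follows. The case $j=N$ is the conservation law, and the case $j=N-1$ together with (9) is (12).

The ratio of the two highest nonzero coefficients of $K_N$ is $-\sum_kf_kf_{k+1}$ when $N\ge2$, so this sum is conserved. It bounds $|\frac d{dt}\log h_k|=|f_kf_{k+1}-f_{k-1}f_k|$, which gives global existence and positivity. ∎

Let $L=m+\theta$ as in Theorem 1. For a positive continuous $h$ on $[0,L]$, put $f=1/h$ on $[0,L]$ and $f=0$ elsewhere. Call $h$ *admissible* if
$$\Delta=h(x)-\int_{x-1}^{x+1}f(y)\,dy$$
does not depend on $x\in[0,L]$. Thus $f$ is the scaling function exactly when $h$ is admissible and $\Delta=0$.

Put $h_k(t)=h(t+k-1)$. By differentiation, $h$ is admissible if and only if these functions follow the $(m+1)$-site flow for $0\le t\le\theta$ and the $m$-site flow for $\theta\le t\le1$. We call these the first and second phases. By Lemma 5, an admissible $h$ defines an interlacing pair
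$$\begin{aligned}P&=\langle h(0),\dots,h(m)\rangle=\langle h(\theta),\dots,h(L)\rangle,\\ Q&=\langle h(1),\dots,h(m)\rangle=\langle h(\theta),\dots,h(L-1)\rangle,\end{aligned} \tag{13}$$
where the arguments increase in steps of one.

**Lemma 6.** *If $h$ is admissible, then the pair (13) satisfies*
$$G(\lambda)=\lambda PQ\,\Big[e^{(1-\theta)\lambda^2}h(L)-\int_{L-1}^Le^{(m-x)\lambda^2}f(x)\,dx\Big]. \tag{14}$$
*In particular, it satisfies (4) if and only if $\Delta=0$. Conversely, every interlacing pair of degree $m+1$ that satisfies (4) comes from an admissible $h$.*

*Proof.* Let $U=\langle h(0),\dots,h(m-1)\rangle$ and $V=\langle h(1),\dots,h(m-1)\rangle$. By (10), $UQ-PV=1$.

In the first phase, $K_{1,m}$ moves from $U$ to $Q$. Integrating (12) gives
$$U=e^{-\theta\lambda^2}Q+\lambda P\int_m^Le^{(m-x)\lambda^2}f(x)\,dx.$$
In the second phase, $K_{1,m-1}$ starts at $\lambda h(L)Q-P$ by (9), and it ends at $V$. Hence
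$$V=e^{(1-\theta)\lambda^2}\big(\lambda h(L)Q-P\big)-\lambda Q\int_{L-1}^me^{(m-x)\lambda^2}f(x)\,dx.$$
Substituting both expressions into $UQ-PV=1$ gives (14). At $\lambda=0$, the bracket in (14) equals $\Delta$, and $\lambda PQ$ has a zero of order exactly two. So (4) holds if and only if $\Delta=0$.

For the converse, let $(P,Q)$ satisfy (4). Use Lemma 4 to choose $h_1(0),\dots,h_{m+1}(0)$, and run the $(m+1)$-site flow until time $\theta$. At a zero of $P$, (10) gives $K_{1,m}=1/Q$ at time $0$. By (12) and (4), its value at time $\theta$ is $e^{\theta\lambda^2}/Q=Q$. The polynomials $K_{1,m}$ and $Q$ have degree $m$, and $P$ has $m+1$ zeros. Hence $K_{1,m}=Q$ identically at time $\theta$.

Discard $h_{m+1}$ and run the $m$-site flow until time $1$. This conserves $K_{1,m}=Q$. At a zero of $Q$, (9) gives $K_{1,m-1}=-P$ at time $\theta$. By (12) and (4), its value at time $1$ is $-e^{(1-\theta)\lambda^2}P=-1/P$. Therefore, by (10) and (9),
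$$K_{2,m}\big|_{t=1}=-P=K_{3,m+1}\big|_{t=0}$$
at all $m$ zeros of $Q$. The outer polynomials have degree $m-1$, so they coincide. Lemma 4 now gives $h_k(1)=h_{k+1}(0)$ for $1\le k\le m$. The pieces $h_k$ thus join to a continuous function $h$ on $[0,L]$, which is admissible and has the pair $(P,Q)$. ∎

### C. Proof of Theorem 1

Let $L=1/\rho$. By Lemmas 3 and 6, the scaling function gives a pair satisfying (4). By Lemma 6, every such pair comes from a scaling function, and the scaling function is unique. So the pair is unique.

The leading coefficient of $K_{1,N}$ is $\prod_kh_k$. Conservation in the two phases therefore gives
$$\int_0^L\log h=\theta\log p+(1-\theta)\log q,$$
that is, $I(L)=R_\infty(\rho)$.

Let $\bar\kappa^{(D)}$ be the matrix of Lemma 2 for $L=n/D$. Its entries lie in $[0,1]$, equal $1$ for $|i-j|<D$, and vanish for $|i-j|>D$. Hence
$$\operatorname{per}\bar\kappa^{(D)}\le N(D)\le\operatorname{per}\bar\kappa^{(D+1)}.$$
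The maximizer in (8) for $L=n/D$ satisfies $g^2\le4n/D$. Passing from $D$ to $D+1$ enlarges the band in (8) by area at most $2/n$. So
$$I(n/D)-8/D\le I\big(n/(D+1)\big)\le I(n/D).$$
Lemmas 2 and 3 now give the estimate for $N(D)$, and (3) gives it for $A(n,D)$. ∎

### D. Proof of Theorem 2

We first solve (6) on the half-line and then join two copies of the solution.

*Step 1: construction.* For $\lambda\notin[-\sqrt2,\sqrt2]$, define $\zeta$ by $\lambda=(\zeta+\zeta^{-1})/\sqrt2$ and $|\zeta|<1$. Put
$$w(\lambda)=\zeta e^{(1+\zeta^2)/2}.$$
At $x=\sqrt2\cos\phi$ with $0<\phi<\pi$, the boundary value of $w$ from below is $e^{x^2/2+i\psi}$, where $\psi=\phi+\sin\phi\cos\phi\in(0,\pi)$. For $0\le t\le1$, define even positive measures on $[-\sqrt2,\sqrt2]$, and their transforms, by
$$d\mu_t=\pi^{-1}e^{(1/2-t)x^2}\sin\psi\,dx,\qquad w_t(\lambda)=\int\frac{d\mu_t(x)}{\lambda-x}.$$
The functions $w$ and $\lambda\sqrt{2/e}-1/w$ are bounded and analytic off the interval, and they vanish at infinity. Their boundary values from below have imaginary parts $e^{x^2/2}\sin\psi$ and $e^{-x^2/2}\sin\psi$. Cauchy's formula gives
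$$w_0=w,\qquad w_1=\lambda\sqrt{2/e}-1/w_0. \tag{15}$$

The monic orthogonal polynomials of $\mu_t$ satisfy $x\pi_k=\pi_{k+1}+a_k\pi_{k-1}$, where $a_0=0$ and $0<a_k\le2$ for $k\ge1$. Define $f_k(t)=1/h_k(t)$ by $f_1=\mu_t(\mathbb R)$ and $f_kf_{k+1}=a_k$. The Jacobi continued fraction of $w_t$ is then
$$w_t=1/\big(\lambda h_1-1/(\lambda h_2-\cdots)\big).$$
So (15) says that $h_k(1)=h_{k+1}(0)$ for all $k$.

The squared norm of $\pi_k$ is $\mathcal N_k=f_1^2\cdots f_k^2f_{k+1}$. Since $\dot\pi_k$ has degree less than $k$,
$$\dot{\mathcal N}_k=-\int x^2\pi_k^2\,d\mu_t=-(a_k+a_{k+1})\mathcal N_k.$$
Induction gives $\frac d{dt}\log h_k=a_k-a_{k-1}$, which is (11) with infinitely many sites. Thus $h(t+k-1)=h_k(t)$ defines an admissible function on $[0,\infty)$. Put $f_*=1/h$.

*Step 2: the constant.* By (F4),
$$2^k\mathcal N_k(t)\to\sqrt2\,\exp\Big(\frac12-t+\frac1\pi\int_0^\pi\log\sin\psi\,d\phi\Big). \tag{16}$$
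In particular, $a_k=\mathcal N_k/\mathcal N_{k-1}\to1/2$ for each $t$. By dominated convergence, the oscillation of $\log h$ on $[k-1,k]$ tends to zero. Also $h(k-1)h(k)=1/a_k(0)\to2$. Hence $h(x)\to\sqrt2$ as $x\to\infty$. This forces $\Delta=0$, so $f_*$ solves (6) on the half-line.

By (16),
$$\sum_{j\le k}\log\big(2f_j(t)^2\big)\to\frac12-t+\frac{c_*}2.$$
These sums have derivative $-2a_k$, so they are uniformly bounded. Integrating over $t$ gives $\int_0^\infty\log(2f_*^2)=c_*/2$.

*Step 3: joining.* Let $f$ be the scaling function on $[0,L]$, and let $L\to\infty$. Put
$$g(x)=f_*(\min\{x,L-x\}),\qquad u=\log(g/f),\qquad r=g\,Tg-1.$$
The function $r$ vanishes for $|x-L/2|\ge1$ and tends to zero uniformly. By Lemma 3, $u$ is bounded uniformly in $L$. Inequality (7) gives $2\int u\le\int r$. In the other direction,
$$L=\iint\kappa(x-y)g(x)g(y)e^{-u(x)-u(y)}\ge\int(1+r)(1-2u),$$
so $2\int u\ge\int r-2\int ru$. Hence $\int u\to0$, and
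$$I(L)=\log\frac L2+\frac1L\int_0^L\log(2f^2)=\log\frac L2+\frac{c_*+o(1)}L.\qquad∎$$

### E. The footrule partition function

The boundary value problem in the next proof appears, up to scaling, in [7].

**Lemma 7.** *The map $\alpha\mapsto\beta$ in (5) is a diffeomorphism onto $(0,\infty)$. For uniform $\sigma$ and the footrule function $\Phi$ of Theorem 3,*
$$\log\mathbb E\,e^{-\beta d_1(\mathrm{Id},\sigma)/n}=-n\Phi(\beta)+O(\log n),$$
*locally uniformly in $\beta>0$. Moreover, $\Phi'=\xi/\beta^2$, $\Phi(0+)=0$ and $\Phi'(0+)=1/3$. As $\beta\to\infty$, we have $\Phi'(\beta)\to0$ and $\Phi(\beta)=\log(\beta/2)+o(1)$.*

*Proof.* We have $\beta=\alpha\int_0^1(1-ue^{\alpha(1-u)})^{-1/2}du$. The ratio $(1-ue^{\alpha(1-u)})/(1-u)$ is smooth and positive for $u\in[0,1]$ and $\alpha<1$. So $\beta$ is smooth in $\alpha$, with positive derivative. As $\alpha\to0$, we get $\beta\sim2\alpha$ and $\xi\sim4\alpha^2/3$. As $\alpha\to1$, the integral diverges, and it does so only near $u=1$. Thus $\beta\to\infty$ and $\xi/\beta\to1$.

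Define $v(x)$ on $[0,\beta/2]$ by $2x=\int_0^{v(x)}\omega$, and extend it by $v(\beta-x)=v(x)$. Put $h=\sqrt{2\alpha e^{v-\alpha}}$. On the first half, $h'=h/\omega(v)$. Hence $h'^2=h^2-2v$ and $h'(\beta/2)=0$, which gives
$$h''=h-2/h,\qquad h'(0)=h(0),\qquad h'(\beta)=-h(\beta).$$
The function $\tilde h(x)=\int_0^\beta e^{-|x-y|}h(y)^{-1}dy$ satisfies $\tilde h''=\tilde h-2/h$ and the same boundary conditions. The difference $\tilde h-h$ solves $y''=y$ with these conditions, so it vanishes.

Thus $f=1/h$ is the scaling function for $\kappa=e^{-|x|}$ and $L=\beta$. Since $\int_0^\beta v(x)\,dx=\xi$, we get $I(\beta)=\Phi(\beta)$. Lemma 2 gives the estimate, because $\bar\kappa_{ij}=e^{-\beta|i-j|/n+O(1/n)}$.

Finally, $\Phi$ is smooth, so we may differentiate (8) with its maximizer held fixed:
$$\beta^2\Phi'(\beta)=\iint|x-y|e^{-|x-y|}f(x)f(y)=2\int_0^\beta\Big(\int_0^ze^{x-z}f(x)\,dx\Big)\Big(\int_z^\beta e^{z-y}f(y)\,dy\Big)dz.$$
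The inner integrals equal $(h-h')/2$ and $(h+h')/2$. So the right side is $\frac12\int(h^2-h'^2)=\xi$. The stated limits follow from the first paragraph. ∎

## Appendix B. Proofs on rate-distortion functions

**Lemma 8.** *Let $X$ be a sum of at most $n$ independent variables, each confined to an interval of length $C$, and let $\operatorname{Var}X\ge cn$. There is $C'=C'(c,C)$ such that, for large $n$ and all $y$ with $|y-\mathbb EX|\le C\sqrt{n\log n}$,*
$$\mathbb P[\,y-C'\le X\le y\,]\ge n^{-C'}.$$

*Proof.* Tilt the law by $e^{\eta X}$. For $|\eta|\le1$, the law of each term changes by a bounded factor, so the tilted variance is $\Theta(n)$. This variance is the derivative of the tilted mean. Hence the tilted mean equals $y$ for some $\eta=O(\sqrt{(\log n)/n})$.

By (F3), the interval $[y-C',y]$ then has tilted probability at least $n^{-1/2}$, provided $C'$ is large. On this interval, the density of the original law with respect to the tilted law is
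$$e^{-\eta X}\,\mathbb Ee^{\eta X}\ge e^{-\eta(X-\mathbb EX)}\ge n^{-O(1)}.\qquad∎$$

### A. Proof of Theorem 3 for $d_\tau$ and $d_1$

Let $X=d(\mathrm{Id},\sigma)/n$. For both metrics, locally uniformly in $\beta>0$,
$$\log\mathbb Ee^{-\beta X}=-n\Phi(\beta)+O(\log n). \tag{17}$$
For $d_1$ this is Lemma 7. For $d_\tau$, the coordinates of the inversion vector are independent. So the left side is $\sum_{k=1}^n\log\frac{1-e^{-\beta k/n}}{k(1-e^{-\beta/n})}$, which is a Riemann sum up to $O(1)$.

By (17), $\Phi$ is concave. Its derivative runs from $b_0$ to $0$. Choose $\beta$ with $\Phi'(\beta)=b$, so that $R(b)=\Phi(\beta)-\beta b$. Let $\mathbb P_\beta$ be the law tilted by $e^{-\beta X}$, and let $y=D/n=bn+O(1)$. Then
$$N(D)/n!=\mathbb E[e^{-\beta X}]\cdot\mathbb E_\beta[e^{\beta X}\mathbf 1_{X\le y}].$$
By (3) and (17), it suffices to prove, for some constant $C$, that
$$\mathbb P_\beta[\,y-C\le X\le y\,]\ge n^{-C}. \tag{18}$$

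For $\eta=\sqrt{(\log n)/n}$, (17) gives $\mathbb E_\beta e^{\pm\eta(X-y)}\le n^{O(1)}$. By Jensen's inequality,
$$\mathbb E_\beta|X-y|=O(\sqrt{n\log n}). \tag{19}$$
For $d_\tau$, the variable $X$ is, under $\mathbb P_\beta$, a sum of independent terms in $[0,1]$ with variance $\Theta(n)$. So Lemma 8 gives (18).

For $d_1$ we obtain independence by conditioning. Choose $\lfloor n/2\rfloor$ disjoint pairs of positions uniformly at random, independently of $\sigma$. Let $\mathcal F$ record these pairs and the unordered pair of values on each. Given $\mathcal F$, the orders within the pairs are independent.

Consider positions $i<j$ carrying the values $u<v$ in some order. Exchanging the values changes $X$ by $2/n$ times the length of $[i,j]\cap[u,v]$, which is at most $2$. So each order has conditional probability at least $1/(1+e^{2\beta})$.

Divide $[1:n]^2$ into four quadrants at its center. For every $\sigma$, some two opposite quadrants each contain at least $n/4-1$ points $(i,\sigma(i))$. Discard the points within $n/100$ of a dividing line. For large $n$, at least $n/5$ points remain in each of these two quadrants. Hence at least $n^2/25$ pairs of positions have overlap length at least $n/50$.

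It follows that $V=\operatorname{Var}_\beta(X\mid\mathcal F)$ has mean at least $cn$ for some $c>0$. Since $V\le n$, we have $V\ge cn/2$ with probability at least $c/2$. By (19) and Markov's inequality, $\mathbb E_\beta[X\mid\mathcal F]=y+O(\sqrt{n\log n})$ with probability at least $1-c/4$. Applying Lemma 8 conditionally on the intersection of these events proves (18). ∎

### B. Proof of Theorem 5, and of Theorem 3 for worst-case $d_{\mathbf x}$

Let $t=\tanh(s/2)$. On $[0:k]$, define
$$w(y)=t+\tfrac{1-t}2\,(\mathbf 1_{y=0}+\mathbf 1_{y=k}).$$
This is the weighting that computes the magnitude of a subset of the line [15]. Its total mass is $1+kt$.

Let $Z$ have the law $te^{-s|z|}$ on $\mathbb Z$. Summing the geometric tails shows that $w(y)e^{-s|x-y|}$ is the law of $x+Z$ clipped to $[0:k]$. Let $w_t$ be the product of these weights over $k=0,\dots,n-1$. Then, for every inversion vector $x$,
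$$W_s(y\mid x)=w_t(y)\,e^{-sd(x,y)}$$
is a product probability distribution in $y$.

*Converse.* Every ball of radius $D$ has $w_t$-mass at most $e^{sD}$, while the total mass is $\prod_k(1+kt)$. So $\log\hat A\ge\Psi$.

*Achievability.* Put $H=100\log n$. We claim that, for large $n$ and all $x$ and $s$,
$$W_s\big[\,|sd-\mathbb E\,sd|\le H\ \big|\ x\,\big]\ge1/n. \tag{20}$$
The terms $Y=s|x_k-y_k|$ satisfy $\mathbb P[Y\ge u]\le2e^{-u}$. Hence their sum has variance $\varsigma^2\le4n$, and
$$\mathbb E|Y-\mathbb EY|^3\le3\log n\cdot\operatorname{Var}Y+1/n.$$
If $\varsigma\le H/2$, Chebyshev's inequality gives (20). Otherwise, the normal law puts mass at least $24(\log n)/\varsigma$ within $H/2$ of the mean, and the total error from (F3) is at most $8(\log n)/\varsigma$. This proves (20).

For each $x$, the continuous function $s\mapsto s(D-\mathbb E_{W_s}d)$ tends to $0$ as $s\to0$ and to $\infty$ as $s\to\infty$. Choose $s=s(x)$ where it equals $H$. By (20), the ball $B(x,D)$ has $w_t$-mass at least $e^{sD-2H}/n$. Its normalized mass is therefore at least $e^{-\Psi}n^{-O(1)}$.

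Rounding $t$ up to a multiple of $n^{-2}$ decreases no weight, and it multiplies the total mass by at most $e$. Let $\nu$ be the average of the $n^2$ normalized measures $w_t$ with $t\in\{n^{-2},2n^{-2},\dots,1\}$. Then $\nu(B(x,D))\ge e^{-\Psi}n^{-O(1)}$ for every $x$. By the union bound over the $n!$ points, $e^\Psi n^{O(1)}$ independent samples from $\nu$ form a covering with positive probability. This proves Theorem 5.

Finally, let $D=bn^2+O(n)$ and $s=\beta/n$. The sum in $\Psi$ is at most $n\Phi(\beta)$ for every $\beta$, and it equals $n\Phi(\beta)+O(1)$ for fixed $\beta$. Hence $nR(b)-O(1)\le\Psi\le nR(D/n^2)$. The convex function $R$ is locally Lipschitz, so $\Psi=nR(b)+O(1)$. ∎

### C. Proof of Theorem 3 for average-case $d_{\mathbf x}$

Here $\Phi$ is concave, $\Phi'=1/8$ on $(0,2]$, and $\Phi'(\beta)\to0$ as $\beta\to\infty$. Choose $\beta>2$ with $\Phi'(\beta)=b$.

Rounding down maps a uniform point of $\prod_k[0,k)$ to a uniform inversion vector, and it changes distances by at most $n$. After scaling by $\beta/n$, it therefore suffices to treat a uniform point $x$ of the box with sides $\ell_k=\beta k/n$, at $\ell_1$ distortion $\delta=\beta bn+O(1)$.

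*One coordinate.* The scalar problem is classical [16], and we verify its solution directly. On $[0,\ell]$, put $c=\min\{1,\ell/2\}$ and $E=[c,\ell-c]$. If $\ell\le2$, let $\nu$ be the point mass at $c$. Otherwise, let $\nu$ have density $1/\ell$ on $E$ and an atom of mass $1/\ell$ at each end of $E$. Then
$$z(x):=\int e^{-|x-y|}\,d\nu(y)=\frac{2c}\ell\,e^{-\operatorname{dist}(x,E)},\qquad \mathbb E[-\log z(x)]=\varphi(\ell).$$

The integral $\int_0^\ell e^{\operatorname{dist}(x,E)-|x-y|}dx$ equals $2c$ for $y\in E$. If $y$ is at distance $u\le c$ from $E$, it equals $2c\cosh u-ue^u+\sinh u$. The derivative of this expression is $(2c-1)\sinh u-ue^u\le0$. Therefore
$$\mathbb E\big[e^{-|x-y|}/z(x)\big]\le1\quad\text{for all }y\in[0,\ell],\text{ with equality on }E. \tag{21}$$

Consider the channel $W(dy\mid x)=e^{-|x-y|}\nu(dy)/z(x)$. By (21), its output has law $\nu$. Its mean distortion is $\ell\varphi'(\ell)$. For $\ell\le2$ this is clear. For $\ell>2$, integration gives
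$$\mathbb E\big[\,|x-y|\ \big|\ y\,\big]=1-\tfrac14\big(e^{1-y}+e^{y+1-\ell}\big),$$
whose mean under $\nu$ is $1-1/\ell$.

From now on, $\nu$, $z$ and $W$ denote the products over all coordinates. Riemann sums give $\mathbb E[-\log z]=n\Phi(\beta)+O(1)$. They also show that the mean distortion of $W$ is $n\beta\Phi'(\beta)+O(1)=\delta+O(1)$.

*Converse.* For any code $\mathcal C$ in the box, Jensen's inequality and (21) give
$$\mathbb E\big[-\log z(x)-d(x,\mathcal C)\big]\le\log\sum_{y\in\mathcal C}\mathbb E\,\frac{e^{-d(x,y)}}{z(x)}\le\log|\mathcal C|.$$
So a code with distortion at most $\delta$ has $\log|\mathcal C|\ge nR(b)-O(1)$.

*Achievability.* Put $r(x)=\delta-1-\log z(x)+\mathbb E\log z$. By Hoeffding's inequality, both $r(x)$ and $\mathbb E_W[d\mid x]$ equal $\delta+O(\sqrt{n\log n})$ outside a set of probability $O(n^{-2})$. Call the remaining points $x$ *typical*.

A positive fraction of the sides satisfy $\ell_k\ge1+\beta/2$. In these coordinates, $W$ has density bounded below on an interval of length at least $\beta/2-1$. Hence $\operatorname{Var}_W(d\mid x)=\Theta(n)$, uniformly in $x$. For typical $x$, Lemma 8 gives
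$$\nu\big(B(x,r(x))\big)=z(x)\,\mathbb E_W\big[e^d\mathbf 1_{d\le r(x)}\mid x\big]\ge z(x)e^{r(x)}n^{-O(1)}=e^{-nR(b)}n^{-O(1)}.$$

Draw $e^{nR(b)}n^{O(1)}$ codewords independently from $\nu$. Each typical $x$ then has a codeword within distance $r(x)$, except with probability at most $n^{-2}$. All distances and $|r(x)|$ are $O(n)$. So the expected distortion is at most $\mathbb Er+O(1/n)\le\delta$ for large $n$, and some code attains this. ∎

### D. Proof of Theorem 4

*1) The inversion-$\ell_1$ distance.* With $t=\tanh(s/2)$, we have $g(a)=\inf_{s>0}[sa-\log t]$, and for $a>0$ the infimum is attained at $\sinh s=1/a$. Also $g(a)=\log(2ea)+o(1)$ as $a\to\infty$. Both parts therefore follow if we show that
$$\log A=\log n!-ng(D/n)+o(n)\qquad\text{for }1\le D=o(n^2).$$
Since $\sum_{z\in\mathbb Z}e^{-s|z|}=1/t$, we have $N(D)\le e^{sD}t^{-n}$. With (2), this gives the lower bound.

For the upper bound, use Theorem 5 and fix $K>0$. If $s\ge K/n$, then $1/t\le1+2n/K$. The expression maximized in $\Psi$ is then at most
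$$n\log t-sD+\sum_{k=1}^n\log\Big(k+\frac{2n}K\Big)\le\log n!-ng(D/n)+n\int_0^1\log\Big(1+\frac2{Kx}\Big)dx.$$
If $s<K/n$, the expression is at most $n\log(1+K)$. This is eventually below $\log n!-ng(D/n)$, because $D=o(n^2)$. Letting $K\to\infty$ finishes the proof.

*2) Moderate distortion for $d_\tau$ and $d_1$.* Put $a=D/n$. For $d_\tau$, inversion vectors give $N(D)\le\binom{n+D}n\le(e(1+a))^n$. For $d_1$, take $s=1/a$ and apply Lemma 1 to $M_{ij}=te^{-s|i-j|}$ with $k=\lfloor1/t\rfloor$. This gives
$$N(D)\le e^{sD}t^{-n}\operatorname{per}M\le(2a)^ne^{o(n)}.$$
With (3), these estimates give the required lower bounds on $A$.

For the upper bounds, fix a small $b>0$. Split $[1:n]$ into intervals of lengths $k\le a/b$ with $k\sim a/b$. Permute each interval internally, staying within distance $bk^2$ of the identity. Distances add over the intervals, so the total is at most $D$. Theorem 3 and (3), applied to each interval, give
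$$\log N(D)\ge n\big[\log(a/b)-1-R(b)\big]+o(n).$$
For both metrics, $\Phi(\beta)=\log\beta+1-\gamma+o(1)$ as $\beta\to\infty$. Hence $R(b)+\log b\to-\gamma$ as $b\to0$, and (3) completes the proof.

*3) Small distortion for $d_\tau$ and $d_1$.* For $d_\tau$, the result is proved in [2] for $D=an+O(1)$ with $a>0$. It extends to $D/n\to a\ge0$ by monotonicity.

For $d_1$ we use the Motzkin path count of Guay-Paquet and Petersen [17]. Let $H_i=|\{j\le i:\sigma(j)>i\}|$, so that $d_1(\mathrm{Id},\sigma)=\sum_i(H_{i-1}+H_i)$. Reveal the permutation matrix through its leading $i\times i$ submatrices. From height $k$, there is one way to step up, there are $2k+1$ ways to stay level, and there are $k^2$ ways to step down. Splitting each factor $k^2$ between a down step and its matching up step gives
$$\sum_\sigma e^{-sd_1(\mathrm{Id},\sigma)}=(J^n)_{00}.$$

The operator $J$ is compact, self-adjoint and analytic in $s>0$. It is irreducible, with nonnegative entries and a positive diagonal. By the Perron–Frobenius theorem, $\Lambda(s)$ is a simple dominant eigenvalue with a positive eigenvector. So $\Lambda$ is analytic, and $\frac1n\log(J^n)_{00}\to\log\Lambda(s)$. Moreover, $\Lambda(s)\to\infty$ as $s\to0$, and $\Lambda(s)\to1$ as $s\to\infty$.

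The Chernoff bound gives $\log N(D)\le ng(a)+o(n)$, which also settles the case $a=0$. For $0<a'<a$, the infimum defining $g(a')$ is attained at some $s$ with $-(\log\Lambda)'(s)=a'$. Under the law tilted by $e^{-sd_1}$, differentiability of $\log\Lambda$ and the Chernoff bound give $d_1/n\to a'$ in probability. Undoing the tilt yields $\log N(D)\ge ng(a')-o(n)$. The concave function $g$ is continuous at $a$, so letting $a'\uparrow a$ and using (3) completes the proof. ∎
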